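\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\begin{document}

\title[Global solutions in the plane]{A short proof of the classification of global solutions to the obstacle problem in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B08, 35R35}
\keywords{Obstacle problem, global solutions, hodograph map}

\begin{abstract}
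Sakai classified the global solutions to the planar obstacle problem by means of the Riemann mapping theorem. Salib and Weiss later treated the central case, that of the parabola, by a blow-down analysis based on monotonicity formulas. We give a short proof that needs neither. The explicit map $x\mapsto(\p_1u,\,x_2-\p_2u)$ sends the positivity set onto a slit plane. There $-\p_2u$ becomes a positive harmonic function with zero boundary values, and separation of variables yields the equation of the parabola. From the theory of the obstacle problem we use only that global solutions are convex and $C^{1,1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A global solution to the obstacle problem is a function $u$ satisfying
\begin{equation}\label{eq:obstacle}
	\Delta u=\chi_{\{u>0\}},\quad u\geq0,\quad\text{in }\R^n.
\end{equation}
For $n=2$, the possible shapes of the \textit{coincidence set} $\{u=0\}$ are known from Sakai's work on null quadrature domains \cite{Sakai}.

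\begin{theorem}[Sakai, 1981]\label{thm:sakai}
	If $u\not\equiv0$ solves \eqref{eq:obstacle} in $\R^2$ and its coincidence set has an interior point, then this set is a half-plane, a strip, or the convex region bounded by an ellipse or a parabola.
\end{theorem}

In higher dimensions, bounded coincidence sets were identified as ellipsoids by Friedman and Sakai \cite{FS}; a short comparison argument for $n\geq3$ is due to Eberle and Weiss \cite{EW}. Unbounded ones were treated much later, for $n\geq6$ by Eberle, Shahgholian and Weiss \cite{ESW} and for all $n\geq3$ in \cite{EFW}.

\begin{theorem}[Eberle, Figalli and Weiss]\label{thm:efw}
	If $u\not\equiv0$ solves \eqref{eq:obstacle} with $n\geq3$ and its coincidence set has an interior point, then this set is a half-space, an ellipsoid, a paraboloid, or a cylinder over an ellipsoid or a paraboloid.
\end{theorem}

Salib and Weiss \cite{SW} carried the method behind Theorem \ref{thm:efw} over to the plane. They show that $u-\frac12x_1^2$ is asymptotic to a $\frac32$-homogeneous solution of the thin obstacle problem, using an almost monotone Almgren frequency and a double blow-down. They then select a parabola solution with the same asymptotics, and identify it with $u$ by a sliding argument and a three-phase Alt--Caffarelli--Friedman formula. The purpose of this paper is to give a direct proof of their main result \cite[Theorem 1.3]{SW}, which we obtain under slightly weaker hypotheses.

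\begin{theorem}\label{thm:main}
	Every $x_2$-monotone solution in $\R^2$ (see Definition \ref{def:monotone}) satisfies $\{u=0\}=\{x_1^2\leq\gamma x_2\}$ for some $\gamma>0$.
\end{theorem}

The proof rests on the map
\begin{equation}\label{eq:Psi}
	\Psi(x)=\big(\p_1u(x),\;x_2-\p_2u(x)\big).
\end{equation}
It collapses the unknown coincidence set onto a half-line, and the equation $\Delta u=1$ says that it is conformal in $\{u>0\}$. Convexity of $u$ makes it injective there, and the blow-down makes it surjective. In the variable $y=\Psi(x)$, the function $-\p_2u$ is therefore non-negative and harmonic in a slit plane, and zero on the slit. Up to a constant factor there is only one such function, so $\Psi^{-1}$ can be written down and the free boundary read off.

We need no monotonicity formula, no regularity of the free boundary, and no prior construction of parabola solutions. In contrast with Sakai's proof, no Riemann map has to be produced and then identified: $\Psi$ is given by a formula and is continuous on the whole plane from the outset. We do use the Cauchy--Riemann equations, but only through the elementary calculus recorded in Lemma \ref{lem:conformal}. For this reason the argument is two-dimensional, and it has no bearing on Theorem \ref{thm:efw}.

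The ingredients have classical origins. In complex notation $\Psi=\frac12(z-S)$, where $S=\bar z-4\p_zu$ is the Schwarz function of the free boundary \cite{Davis,Shapiro}. The use of such holomorphic quantities in the planar obstacle problem goes back to Lewy and Stampacchia \cite{LS}. Hodograph maps are a standard local tool for flattening free boundaries \cite{KN}, and De Philippis, Spolaor and Velichkov \cite{DSV} use a conformal one to turn a Bernoulli problem into a thin obstacle problem. Our injectivity argument is the monotonicity of the skew gradient of a saddle function \cite{Rock}, here $u-\frac12x_2^2$. Following a global change of variables by a Liouville theorem is familiar from J\"orgens' theorem \cite{Jorgens}. What we add is the observation that \eqref{eq:Psi} is a global change of variables that makes the classification problem linear and explicitly solvable.

\subsection{Structure of the paper}
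Section \ref{sec:prelim} collects the standard facts that we use. In Section \ref{sec:hodograph} we show that $\Psi$ maps the positivity set onto a slit plane, and in Section \ref{sec:proof} we prove Theorem \ref{thm:main}. Appendix \ref{app:sakai} settles the remaining cases of Theorem \ref{thm:sakai} with the same tools.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on $n=2$, and $e_1,e_2$ is the standard basis. For a solution $u$ of \eqref{eq:obstacle} we write
\[
	\CC=\{u=0\},\qquad\Omega=\{u>0\},\qquad u_r(x)=r^{-2}u(rx).
\]
We also set $p(x)=\frac12x_1^2$ and $L=\{te_2:t\geq0\}$.

\subsection{Basic properties of global solutions}
The following textbook result is all that we quote about the obstacle problem; see \cite{Caffarelli} or \cite[Theorems 2.1 and 5.1]{PSU}.

\begin{lemma}\label{lem:basic}
	If $u$ solves \eqref{eq:obstacle} and $\CC\neq\emptyset$, then $u$ is convex and $\nabla u$ is Lipschitz continuous on $\R^2$.
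\end{lemma}

In particular $\CC$ is closed and convex. Moreover $\nabla u=0$ on $\CC$, since $u\geq0$, and all derivatives of $u$ of positive order are harmonic in $\Omega$. If $0\in\CC$, the family $(u_r)_{r>0}$ is precompact in $C^1_{\mathrm{loc}}(\R^2)$ by the Arzel\`a--Ascoli theorem.

\begin{definition}[$x_2$-monotone solutions]\label{def:monotone}
	We call a solution $u$ of \eqref{eq:obstacle} $x_2$-monotone if
	\begin{enumerate}[(i)]
		\item $u_r\to p$ locally uniformly as $r\to\infty$,
		\item $\p_2u\leq0$,
		\item $0\in\CC\subset\{x_2\geq0\}$.
	\end{enumerate}
\end{definition}

The definition in \cite{SW} asks in addition that $\CC$ have an interior point and meet $\{x_2=0\}$ only at the origin. We use neither condition.

By (ii) and (iii) we have $L\subset\CC$. By precompactness the convergence in (i) holds in $C^1_{\mathrm{loc}}$, and so
\begin{equation}\label{eq:gradient}
	\nabla u(x)=x_1e_1+o(\abs{x})\quad\text{as }\abs{x}\to\infty.
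\end{equation}

\subsection{Conformal maps}
We call a smooth map $F=(F_1,F_2)$ on an open subset of $\R^2$ \textit{conformal} if at each point
\begin{equation}\label{eq:CR}
	DF=\begin{pmatrix}s&t\\-t&s\end{pmatrix}\quad\text{for some }s,t\in\R.
\end{equation}
Critical points are allowed.

\begin{lemma}\label{lem:conformal}
	Linear combinations and compositions of conformal maps are conformal, as is the inverse of a conformal diffeomorphism. The components of a conformal map $F$ are harmonic. If $F_2\equiv0$ on a connected open set, then $F_1$ is constant there.
\end{lemma}

\begin{proof}
	Matrices of the form \eqref{eq:CR} are stable under linear combinations, products and inversion, so the first claim follows from the chain rule. The others follow from $\p_1F_1=\p_2F_2$ and $\p_2F_1=-\p_1F_2$.
\end{proof}

\subsection{Positive harmonic functions in a sector}
We recall a classical Liouville theorem together with its proof. The slit plane $\R^2\setminus L$ is the case $\Theta=2\pi$.

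\begin{lemma}\label{lem:sector}
	Let $\Sigma=\{\rho>0,\ 0<\theta<\Theta\}$ in polar coordinates, where $0<\Theta\leq2\pi$, and put $\lambda=\pi/\Theta$. If $f\in C(\overline\Sigma)$ is non-negative, harmonic in $\Sigma$ and zero on $\p\Sigma$, then $f=a\rho^\lambda\sin(\lambda\theta)$ for some $a\geq0$.
\end{lemma}

\begin{proof}
	By odd reflection, $f(\rho,\theta)$ is smooth up to $\theta=0$ and $\theta=\Theta$ for $\rho>0$. Hence its sine coefficients
	\[
		f_k(\rho)=\int_0^\Theta f(\rho,\theta)\sin(k\lambda\theta)\,d\theta,\qquad k\geq1,
	\]
	satisfy $\rho(\rho f_k')'=(k\lambda)^2f_k$. They are bounded near $\rho=0$, so $f_k=c_k\rho^{k\lambda}$. Since $f\geq0$ and $\abs{\sin k\varphi}\leq k\sin\varphi$ for $\varphi\in[0,\pi]$, we have $\abs{c_k}\rho^{k\lambda}\leq kc_1\rho^\lambda$. Letting $\rho\to\infty$ gives $c_k=0$ for all $k\geq2$.
\end{proof}

\section{The hodograph map}\label{sec:hodograph}

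For any solution $u$ of \eqref{eq:obstacle}, the map $\Psi$ in \eqref{eq:Psi} is continuous on $\R^2$, and
\begin{equation}\label{eq:onC}
	\Psi(x)=(0,x_2)\quad\text{on }\CC.
\end{equation}
It is conformal in $\Omega$, because there $1-\p_{22}u=\p_{11}u$ and so
\begin{equation}\label{eq:DPsi}
	D\Psi=\begin{pmatrix}\p_{11}u&\p_{12}u\\-\p_{12}u&\p_{11}u\end{pmatrix}.
\end{equation}
If $u$ is $x_2$-monotone, then $\Psi(\CC)=L$, since $L\subset\CC\subset\{x_2\geq0\}$. Also $\Psi(x)=x+o(\abs{x})$ by \eqref{eq:gradient}, so $\Psi$ is \textit{proper}: preimages of bounded sets are bounded.

\begin{proposition}\label{prop:hodograph}
	If $u$ is $x_2$-monotone, then $\Psi$ is a diffeomorphism from $\Omega$ onto $\R^2\setminus L$.
\end{proposition}

\begin{proof}
	\textit{Step 1: $\Psi$ is a local diffeomorphism in $\Omega$.}
	The set $\Omega$ is connected: it contains $\{x_2<0\}$ by (iii), and by (ii) the downward ray from any of its points stays in $\Omega$. The function $\p_{11}u$ is harmonic and non-negative in $\Omega$. It is not identically zero, since by \eqref{eq:gradient} $\p_1u$ is not constant on the line $\{x_2=-1\}$. The strong maximum principle gives $\p_{11}u>0$ in $\Omega$, so the matrix \eqref{eq:DPsi} is invertible.

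	\textit{Step 2: Injectivity.}
	Let $x\in\Omega$ and $d\in\R^2\setminus\{0\}$, and set
	\[
		m(\tau)=d\cdot\Psi(x+\tau d),\qquad0\leq\tau\leq1.
	\]
	The values of $\tau$ with $x+\tau d\in\CC$ form a closed interval, possibly empty, which does not contain $0$. On this interval $m(\tau)=d_2(x_2+\tau d_2)$ is non-decreasing. Off it, $m'(\tau)=\abs{d}^2\,\p_{11}u(x+\tau d)>0$ by \eqref{eq:DPsi}. As $m$ is continuous, $m(1)>m(0)$, and so $\Psi(x+d)\neq\Psi(x)$. Thus $\Psi$ is injective on $\Omega$, and $\Psi(\Omega)$ is disjoint from $\Psi(\CC)=L$.

	\textit{Step 3: Surjectivity.}
	By Step 2, $\Psi(\Omega)=\Psi(\R^2)\setminus L$. This non-empty set is open by Step 1. It is relatively closed in $\R^2\setminus L$, because the proper map $\Psi$ has closed range. Since $\R^2\setminus L$ is connected, $\Psi(\Omega)=\R^2\setminus L$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

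\begin{proof}[Proof of Theorem \ref{thm:main}]
	Let $X:\R^2\setminus L\to\Omega$ be the inverse map given by Proposition \ref{prop:hodograph}. It is conformal by Lemma \ref{lem:conformal}. On $\R^2\setminus L$ we use the polar coordinates $y=\rho(\sin\theta,\cos\theta)$, $0<\theta<2\pi$.

	\textit{Step 1: The second component of $X$.}
	By \eqref{eq:Psi},
	\[
		f(y):=y_2-X_2(y)=-\p_2u(X(y)).
	\]
	The first expression shows that $f$ is harmonic in $\R^2\setminus L$, and the second that $f\geq0$. Suppose that $y^k\in\R^2\setminus L$ converge to a point of $L$. By properness the sequence $X(y^k)$ is bounded. Each of its limit points is mapped into $L$ by $\Psi$, and hence lies in $\CC$, where $\p_2u=0$. Therefore $f(y^k)\to0$, that is, $f$ extends continuously by zero to $L$. Lemma \ref{lem:sector} gives
	\[
		f=a\rho^{1/2}\sin(\theta/2).
	\]
	Here $a>0$. Otherwise $\p_2u\equiv0$ and so $u(-e_2)=u(0)=0$, contrary to (iii).

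	\textit{Step 2: The first component of $X$.}
	The square root map
	\[
		R(y)=\rho^{1/2}\big(\cos(\theta/2),\,-\sin(\theta/2)\big)
	\]
	is conformal in $\R^2\setminus L$: it satisfies \eqref{eq:CR} with $s=\frac12\rho^{-1/2}\sin(\theta/2)$ and $t=\frac12\rho^{-1/2}\cos(\theta/2)$. By Step 1, the second component of the conformal map $X(y)-y-aR(y)$ vanishes. Its first component is then a constant $b$, so that
	\begin{equation}\label{eq:X}
		X(y)=y+aR(y)+be_1.
	\end{equation}

	\textit{Step 3: The free boundary.}
	Since $\abs{R(y)}^2=\abs{y}$, substituting $y=\Psi(x)$ in \eqref{eq:X} gives
	\[
		\abs{x-\Psi(x)-be_1}^2=a^2\abs{\Psi(x)}\quad\text{in }\Omega.
	\]
	By continuity this also holds on $\p\CC$, where by \eqref{eq:onC} and (iii) it reads
	\[
		(x_1-b)^2=a^2x_2.
	\]
	As $0\in\p\CC$, we have $b=0$. Put $\gamma=a^2$. The connected sets $\{x_1^2<\gamma x_2\}$ and $\{x_1^2>\gamma x_2\}$ do not meet $\p\CC$, so each lies entirely in $\CC$ or entirely in $\Omega$. The first contains $e_2\in\CC$ and the second contains $-e_2\in\Omega$. Since $\CC$ is closed, $\CC=\{x_1^2\leq\gamma x_2\}$.
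\end{proof}

\begin{remark}
	Let $v(y)=-\frac23a\rho^{3/2}\sin(3\theta/2)$, a $\frac32$-homogeneous solution of the thin obstacle problem with contact set $L$. Then \eqref{eq:X} is equivalent to
	\[
		\nabla(u-p)(x)=(\nabla v)(\Psi(x))\quad\text{in }\Omega.
	\]
	So the profile found in \cite{SW} as a limit at infinity describes $\nabla(u-p)$ exactly, once $x$ is replaced by $\Psi(x)$.
\end{remark}

\appendix

\section{Proof of Theorem \ref{thm:sakai}}\label{app:sakai}

The reduction of the unbounded case to Theorem \ref{thm:main} is standard (compare \cite[Section 2]{SW}); we give a version that uses only Lemmas \ref{lem:basic} and \ref{lem:sector}. For the bounded case we borrow from Aharonov and Shapiro \cite{AS} the device of forming a polynomial in $z$ and $S$ whose singularities cancel.

\begin{proof}[Proof of Theorem \ref{thm:sakai}]
	Translate so that $0\in\CC$. The sets $r^{-1}\CC$ decrease as $r\to\infty$ to a closed convex cone $K$, the union of the origin and all rays from the origin contained in $\CC$. If $d\in K$, $\tau>0$ and $0<\eps<1$, convexity gives
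	\[
		u\big((1-\eps)x+\tau d\big)\leq(1-\eps)u(x)+\eps u(\tau d/\eps)=(1-\eps)u(x).
	\]
	Letting $\eps\to0$ we obtain
	\begin{equation}\label{eq:recession}
		\p_du\leq0\quad\text{for every }d\in K.
	\end{equation}

	\textit{Case 1: $K$ contains a line.}
	By \eqref{eq:recession}, $u$ is invariant in the direction of this line. The convex set $\CC\neq\R^2$ is then a strip or a half-plane.

	\textit{Case 2: $K\neq\{0\}$ contains no line.}
	Now $\Sigma=\R^2\setminus K$ is a sector of opening $\Theta\in(\pi,2\pi]$. Let $u_0$ be a $C^1_{\mathrm{loc}}$ limit of $u_r$ along a sequence $r\to\infty$. Then $\nabla u_0$ is Lipschitz, $u_0$ and $\nabla u_0$ vanish on $K$, and $\Delta u_0=1$ in $\Sigma$. For $d\in K$, Lemma \ref{lem:sector} and \eqref{eq:recession} give $-\p_du_0=a\rho^\lambda\sin(\lambda\theta)$ in $\Sigma$, with $\lambda<1$. This is Lipschitz at the origin only if $a=0$. Hence $\p_du_0\equiv0$ for all $d\in K$.

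	Since $u_0$ is not constant, $K$ is a single ray, and we rotate so that $K=L$. Then $u_0$ depends only on $x_1$, and so $u_0=p$. As the sequence was arbitrary, (i) of Definition \ref{def:monotone} holds, while (ii) is \eqref{eq:recession}. The closed convex set $\CC\cap\{x_2\leq0\}$ contains the origin but no ray from it, and is therefore compact. So $x_2$ attains its minimum on $\CC$. Translating a minimum point to the origin preserves (i) and (ii) and gives (iii). By Theorem \ref{thm:main}, $\CC$ is bounded by a parabola.

	\textit{Case 3: $K=\{0\}$.}
	Then $\CC$ is compact and $\Omega$ is connected. We use the following fact:
	\begin{itemize}
		\item[$(*)$] a bounded $h\in C(\R^2)$ that is harmonic in $\Omega$ and zero on $\CC$ vanishes identically.
	\end{itemize}
	Indeed, $\abs{h}$ is bounded and subharmonic in the plane, and hence constant.

	Let $N=\frac1{2\pi}\log\abs{\cdot}*\chi_\CC$. Then $\Delta(u+N)=1$ in $\R^2$, and $\nabla N=O(\abs{x}^{-1})$ at infinity. The field $\nabla(u+N)$ is harmonic and grows at most linearly, so it is affine. After a rotation,
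	\[
		\p_iu=\alpha_ix_i+b_i+O(\abs{x}^{-1}),\qquad\alpha_1+\alpha_2=1.
	\]
	If $\alpha_i=0$, then $\p_iu\equiv0$ by $(*)$, and $\CC$ would be unbounded. So $\alpha_1\alpha_2\neq0$, and a translation makes $b_1=b_2=0$. In these coordinates
	\[
		\Psi(x)=\alpha_1x+O(\abs{x}^{-1}),\qquad x-\Psi(x)=\alpha_2x+O(\abs{x}^{-1}).
	\]
	With the conformal map $Q(y)=(y_1^2-y_2^2,\,2y_1y_2)$, define
	\[
		F(x)=\alpha_1^2\,Q\big(x-\Psi(x)\big)-\alpha_2^2\,Q\big(\Psi(x)\big).
	\]
	This map is continuous in $\R^2$ and conformal in $\Omega$. It is bounded, because both terms equal $\alpha_1^2\alpha_2^2Q(x)+O(1)$. By \eqref{eq:onC},
	\[
		F(x)=\big(\alpha_1^2x_1^2+\alpha_2^2x_2^2,\;0\big)\quad\text{on }\CC.
	\]
	Now $(*)$ gives $F_2\equiv0$, so $F_1$ is constant in $\Omega$ by Lemma \ref{lem:conformal}. Thus $\p\CC$ is contained in an ellipse $\{\alpha_1^2x_1^2+\alpha_2^2x_2^2=c\}$. The outside of this ellipse lies in $\Omega$, since $\CC$ is bounded. The inside then lies in $\CC$, since $\CC$ has an interior point. Hence $\CC=\{\alpha_1^2x_1^2+\alpha_2^2x_2^2\leq c\}$.
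\end{proof}

\end{document}
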